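\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sett}[thm]{Setting}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}

\begin{document}
\title{Near actions of abelian groups and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B07 (primary); 05C63, 20B27, 20F65 (secondary)}

\begin{abstract}
In a near action, the elements of a group act on a set, and satisfy the group
law, up to finitely many exceptions. Cornulier classified the near actions of
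finitely generated abelian groups. We give a short and self-contained proof of
this classification, which handles all ranks, as well as torsion, by one
argument. The forward and backward germs of orbits of a single element form two
genuine actions, and the near action is recovered from at most two isomorphisms
between them. In rank two this defines a monodromy, which encodes the winding
number and the additive holonomy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
The central classification result of Cornulier's monograph
\cite[\S1.K, \S9]{Co} describes the near actions of finitely generated abelian
groups. Its most remarkable feature is the role of rank two, which is the only
rank where an indecomposable faithful near action can fail to be part of an
action.

We reprove this result in a way that explains the exception. Write the group as
$K\times\Z$. We attach to the near action two free actions, and one isomorphism
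between them for each end of $K$, and we show that this loses no information.
An isomorphism can only produce an invariant if there is a second one to compare
it with. This happens when $K$ has two ends, that is, in rank two.

\subsection{Near actions}
We use the terminology of \cite{Co}. ``Almost all'' means ``all but finitely
many''. A \emph{near bijection} $X\to Y$ is represented by a bijection from a
cofinite subset of $X$ onto a cofinite subset of $Y$, two representatives being
equivalent when they agree at almost all points. A \emph{near $G$-set} is a set
$X$ with a homomorphism from the group $G$ to the group of near bijections
$X\to X$. It is \emph{$\star$-faithful} when this homomorphism is injective. We
write $gx$ for the image of $x$ under a chosen representative of $g$. A
\emph{near isomorphism} is a near bijection commuting with every $g\in G$.

A subset $Y\subseteq X$ is \emph{commensurated} when each $g\in G$ maps almost
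all points of $Y$ into $Y$. Then $Y$ and its complement are near $G$-sets. An
infinite near $G$-set is \emph{1-ended} when it has no two disjoint infinite
commensurated subsets. It is standard that a finitely generated abelian group of
$\Q$-rank $\ge 2$ is 1-ended under translations. In $\Q$-rank 1, the same holds
for its two halves $q^{-1}(\N)$ and $q^{-1}(-\N)$, where $q$ is a homomorphism
onto $\Z$. These are the only facts about ends that we use without proof. A near
$G$-set is \emph{finitely-ended} when, up to a finite set, it is a finite
disjoint union of 1-ended ones.

Suppose that $G$ has a finite generating subset $S$. Joining $x$ to $ax$ for
$a\in S$, whenever $ax$ is defined, yields a \emph{near Schreier graph}. We say
that $X$ has \emph{finite type} if this graph has finitely many components. By
Lemma \ref{l_inv}, the choices do not matter.

Lastly, $X$ is \emph{completable} if it is a commensurated subset of a genuine
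$G$-set, and \emph{stably realizable} if this can be arranged with a trivial
near action on the complement of $X$.

\subsection{The examples of rank two}
Abelian groups are written additively.

\begin{exe}\label{e_model}
Let $G=\Z^2\times F$, with $F$ finite abelian, and let $p,q:G\to\Z$ be the two
coordinates. Fix $m\ge 1$ and $s\in G$. Take disjoint copies, called pieces, of
the following subsets of $G$:
\begin{align*}
U_j&=\{q\ge 0\}\quad(0\le j<m),& U_m&=\{q\ge q(s)\},\\
D_j&=\{q<0\}\quad(0\le j<m-1),&
D_{m-1}&=\{p<0,\,q<0\}\cup\{p\ge 0,\,q<q(s)\}.
\end{align*}
Let $X_{m,s}$ be their union, where $x\in U_0$ is identified with $x+s\in U_m$.

In the left half-plane $\{p<0\}$, the pieces $D_j$ and $U_j$ are complementary.
In the right half-plane $\{p\ge 0\}$, the pieces $D_j$ and $U_{j+1}$ are
complementary. For $g\in G$, let $gx$ be the point $x+g$ in the piece of $x$, if
that piece contains it. Otherwise $x$ is close to the boundary of its piece and
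so, with finitely many exceptions, lies far to the left or far to the right. We
then let $gx$ be the point $x+g$ of the complementary piece on that side.

This is a near action. Indeed, fix $g,h\in G$. For almost all $x$, the points
$hx$, $g(hx)$ and $(g+h)x$ are computed inside one piece or inside one of the
above half-planes, where the rule is addition in $G$.

Observe that $X_{1,0}$ is $G$ acting on itself. When $F=0$, cutting each piece
along the vertical axis gives the $4m$ corners by which $X_{m,s}$ is defined in
\cite[\S9.H]{Co}. There, $m$ is called the winding number and $s$ the additive
holonomy.
\end{exe}

\subsection{The classification}

\begin{thm}\label{t_ends}
Let $G$ be a group with a finite index subgroup isomorphic to $\Z^d$, and $X$ a
near $G$-set of finite type. Then $X$ is finitely-ended. Moreover it grows no
faster than $G$: in a near Schreier graph, made connected by finitely many
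additional edges, the $n$-ball around a given vertex has $O(n^d)$ elements.
\end{thm}

\begin{thm}\label{t_class}
Let $G$ be a finitely generated abelian group of $\Q$-rank $d\ge 1$. Up to near
isomorphism, the following is the list, without repetition, of its 1-ended
$\star$-faithful near $G$-sets:
\begin{enumerate}
\item for $d=1$, the two halves $q^{-1}(\N)$ and $q^{-1}(-\N)$ of $G$;
\item for $d=2$ and $G=\Z^2\times F$, the $X_{m,s}$ with $m\ge 1$ and $s\in G$,
of which $X_{1,0}=G$ is the only completable one;
\item for $d\ge 3$, the $G$-set $G$. In particular, every such near $G$-set is
then stably realizable.
\end{enumerate}
\end{thm}

The formulation in \cite[\S1.K]{Co} for $d=2$ and $F\neq 0$ is by restriction to
$\Z^2$. It is recovered as follows.

\begin{cor}\label{c_restr}
Let $G=\Z^2\times F$ and $s=(v,w)\in G$, and let $r$ be the order of $w$. As a
near $\Z^2$-set, $X_{m,s}$ is near isomorphic to a disjoint union of $n$ copies
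of $X_{m',s'}$ for a unique triple $(n,m',s')$, namely $(|F|/r,\,rm,\,rv)$. It is
a completable near $G$-set if and only if $(m',s')=(1,0)$.
\end{cor}

These statements account for all near actions of a finitely generated abelian
group $G$. Indeed, as observed in \cite[\S4.F]{Co}, on almost all components of
a near Schreier graph the generators are permutations satisfying the relators of
a finite presentation, and thus define an action. By Theorem \ref{t_ends}, the
rest splits into finitely many 1-ended parts and a finite set. Each part is
$\star$-faithful for a quotient of $G$, which is infinite by the case $d=0$ of
Theorem \ref{t_ends}, and so Theorem \ref{t_class} applies to it.

\subsection{Outline}
Earlier work is discussed in \S\ref{s_hist}. Theorem \ref{t_ends} is proved in
\S\ref{s_ends}. In \S\ref{s_germs} we translate near actions into actions, and
in \S\ref{s_class} we deduce Theorem \ref{t_class} and its corollary. The last
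two sections use nothing from \S\ref{s_ends} except Lemma \ref{l_inv}.

\section{Historical remarks}\label{s_hist}

The group of near bijections of a set goes back to Wagoner \cite{Wa}. Near
actions and the results above are due to Cornulier \cite{Co}, except for the
parametrization by $s\in G$ when $F\neq 0$ (see Remark \ref{r_quad}).

The proof in \cite[\S9]{Co} is the only previous one that we know; the part
about completable near actions is taken up again in \cite[\S2]{Co2}. It
partitions a near $\Z^2$-set into rectangles by a compactness argument, studies
their adjacencies, and merges them into a cycle of corners. It then computes the
near automorphism group of $X_{m,s}$. Torsion is handled through wreath
products. Rank at least three is reached by an induction, which relies on the
classification in rank two, on these automorphism groups, and on a rigidity
theorem for perturbations of actions. None of these steps is needed here. The
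following ideas, on the other hand, come from elsewhere.

\begin{enumerate}
\item Reordering the letters of a geodesic, as in \S\ref{s_ends}, is done in
\cite[\S9.D]{Co}. By using geodesics issued from the singular set, we dispense
with the partition by distance functions introduced there.

\item The actions on germs of orbits at $\pm\infty$ occur in
\cite[\S9.B, \S11.A]{Co}. Lemma \ref{l_germs} is essentially the description of
a centralizer as a fibre product in \cite[\S11.A]{Co}, which continues the study
of centralizers by Alperin, Covington and Macpherson \cite{ACM}.

\item Turning an almost equivariant map $f$ into an almost invariant function
$k\mapsto k^{-1}f(k)$ is the method of \cite[\S7.B]{Co}. We use it in Lemma
\ref{l_theta}. The resulting limit has the same form as the wave operators of
scattering theory.

\item There are continuous analogues, which we do not use: the flat ends of
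Eschenburg and Schroeder \cite{ES}, and the flat models of poles of meromorphic
differentials, where gluing half-planes is customary (see Boissy \cite{Bo}).
\end{enumerate}

The step that we believe to be new is Proposition \ref{p_rec}: the limits taken
along the ends of $K$ form a complete invariant.

\section{Finiteness of ends}\label{s_ends}

\subsection{Almost invariant functions}
Call a function $c$ on a near $G$-set \emph{almost invariant} if, for each
$g\in G$, we have $c(gx)=c(x)$ for almost all $x$. It suffices to check this on
generators.

\begin{lem}\label{l_inv}
Let $G$ be a finitely generated group and $X$ a near $G$-set.
\begin{enumerate}
\item\label{i_ft} $X$ has finite type if and only if every almost invariant
function on $X$ has finite image.
\item\label{i_1e} If $X$ is 1-ended, then every almost invariant function on $X$
is constant on a cofinite subset.
\end{enumerate}
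\end{lem}
\begin{proof}
(\ref{i_ft}) An almost invariant function is constant along almost all edges,
and deleting an edge creates at most one new component. Conversely, the function
mapping a point to its component is almost invariant.

(\ref{i_1e}) The inverse image of any set of values is commensurated. Hence the
image cannot be split into two infinite sets, and is finite. Some fibre is then
infinite, and therefore cofinite.
\end{proof}

\subsection{Proof of Theorem \ref{t_ends}}
First let $G=\Z^d$. Let $S$ consist of the basis vectors and their opposites,
with opposite elements represented by mutually inverse partial bijections.
Choose a finite subset $\Sigma\subseteq X$ meeting every component, such that for
$x\notin\Sigma$ and $a,b\in S$ the points $a(bx)$ and $b(ax)$ are defined and
equal. Let $\rho$ be the distance to $\Sigma$. Its fibres are finite.

A point $x$ with $\rho(x)=n+1$ can be written as $a_n\cdots a_1y$, with
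$a_i\in S$ and $\rho(y)=1$. Along any path of length $n$ from $y$ to $x$, the
function $\rho$ increases at every step, so the path avoids $\Sigma$. We may thus
exchange two consecutive letters and, repeating this, \emph{permute the letters
$a_i$ arbitrarily}.

In particular, no letter occurs together with its opposite, and $x$ is determined
by $y$ and $\sum a_i\in\Z^d$. Hence $\{\rho\le n\}$ has $O(n^d)$ elements.

Let $Y_1,\dots,Y_N$ be disjoint infinite commensurated subsets. Choose $k\ge 1$
such that all edges leaving some $Y_j$ lie in $\{\rho\le k\}$. For given $j$,
pick $x\in Y_j$ with $\rho(x)>k|S|$ and write it as above. Some letter $a$ occurs
at least $k$ times, and we put these occurrences first. The part of the path from
$a^ky$ to $x$ lies in $\{\rho>k\}$, so $a^ky\in Y_j$. Thus the pair $(a,y)$
determines $j$, and
\[N\le |S|\cdot|\rho^{-1}(1)|.\]
Taking $N$ maximal, we see that $X$ is finitely-ended.

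In general, let $H\simeq\Z^d$ have finite index in $G$, and fix a near Schreier
graph $\mathcal G$ for $H$. Let $R\ni 1$ be a set of representatives of the cosets
$Hr$. Extend the maps $x\mapsto rx$ to all of $X$, with $1x=x$. For $g\in G$, we
have $rg\in Hr'$ for a permutation $r\mapsto r'$ of $R$. So there is a constant
$C_g$ such that, for almost all $x$,
\begin{equation}\label{eq_index}
d_{\mathcal G}\big(r(gx),r'x\big)\le C_g\quad\text{for all }r\in R.
\end{equation}
Hence the finite set of components of $\mathcal G$ that meet $Rx$ is an almost
$G$-invariant function of $x$. It takes finitely many values by Lemma
\ref{l_inv}(\ref{i_ft}), so $\mathcal G$ has finitely many components. The first
case therefore bounds the number of disjoint infinite $H$-commensurated subsets,
and a fortiori of $G$-commensurated ones.

Finally, let $\rho$ be defined in $\mathcal G$ as above. By \eqref{eq_index}, the
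function $x\mapsto\max_{r\in R}\rho(rx)$ varies by a bounded amount along the
edges of the connected graph for $G$. As it dominates $\rho$, the $n$-ball of
this graph is included in $\{\rho\le Cn+C\}$ for some constant $C$.\qed

\section{From near actions to actions}\label{s_germs}

\subsection{Germs of orbits}
Let $X$ be a near $\Z$-set, with the generator represented by a bijection $T$
between cofinite subsets. In this section, \emph{component} refers to the graph
with edges $x\to Tx$. A component is a cycle, a segment, a half-line or a line,
and there are only finitely many segments and half-lines. Call $X$
\emph{aperiodic} if it has finitely many cycles. Almost all points then lie in
infinite components.

\begin{defn}
A \emph{chain} is a bijection $\xi$ from an interval of $\Z$ onto an infinite
component, such that $\xi(n+1)=T\xi(n)$. Let $X^+$ (resp.\ $X^-$) be the set of
chains whose interval is unbounded above (resp.\ below).
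\end{defn}

The shift $\xi\mapsto\xi(\,\cdot+1)$ acts on chains, with one orbit for each
infinite component. We say that a property holds for \emph{most chains} if it
holds outside finitely many of these orbits. For instance, most chains are
defined on all of $\Z$, that is, belong to $X^+\cap X^-$.

Let $f:X\to Y$ be a near isomorphism of near $\Z$-sets. Outside a finite set,
$f(Tx)$ and $Tf(x)$ are defined and equal. Hence, for $\xi\in X^\pm$, there is a
unique $f_\pm\xi\in Y^\pm$ that agrees with $f\circ\xi$ near $\pm\infty$. The maps
$f_\pm:X^\pm\to Y^\pm$ commute with the shift and do not depend on the
representative of $f$. They are compatible with composition, and so are
bijective. Since almost all components avoid the exceptional set, $f$ maps almost
all cycles bijectively onto cycles, and
\begin{equation}\label{eq_most}
f_+\xi=f\circ\xi=f_-\xi\quad\text{for most chains }\xi.
\end{equation}

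\begin{lem}\label{l_germs}
Let $X,Y$ be aperiodic near $\Z$-sets. Then $f\mapsto(f_+,f_-)$ is a bijection
from the set of near isomorphisms $X\to Y$ onto the set of pairs of
shift-equivariant bijections $\varphi_\pm:X^\pm\to Y^\pm$ that agree on most
chains.
\end{lem}
\begin{proof}
The pair $(f_+,f_-)$ determines $f$ on almost all components, by
\eqref{eq_most}, and at almost all points of each remaining one. This proves
injectivity.

Given $(\varphi_+,\varphi_-)$, call $\xi\in X^+\cap X^-$ good if
$\varphi_+\xi=\varphi_-\xi$. Choose one chain $\xi$ for each infinite component
and set, wherever this makes sense,
\[f(\xi(n))=\begin{cases}(\varphi_+\xi)(n)&\text{if }n\ge 0,\\
(\varphi_-\xi)(n)&\text{if }n<0.\end{cases}\]
By shift-equivariance, $f\circ\xi=\varphi_\pm\xi$ for every good chain, and this
equality holds near $\pm\infty$ for every $\xi\in X^\pm$. So $f$ is defined and
commutes with $T$ at almost all points. Most chains of $Y$ are images of good
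chains, and $\varphi_+^{-1}$ and $\varphi_-^{-1}$ agree on them. The same
construction therefore yields $f'$ from $Y$ to $X$. Both $f'\circ f$ and
$f\circ f'$ are the identity on almost all components, and at almost all points
of the others. So $f$ is a near isomorphism, with $f_\pm=\varphi_\pm$.
\end{proof}

\subsection{The two actions}

\begin{sett}\label{sett}
Let $G$ be a finitely generated abelian group of $\Q$-rank $d\ge 1$. Fix a
homomorphism $q$ of $G$ onto $\Z$ and $t\in G$ with $q(t)=1$. Thus
$G=K\oplus\Z t$, where $K=\Ker\,q$. When $d=2$, we take $G=\Z^2\times F$ and $p,q$
as in Example \ref{e_model}, and $t=(0,1,0)$.

By the \emph{ends} of $K$ we mean the following 1-ended commensurated subsets,
whose union is cofinite in $K$:
\begin{itemize}
\item none, if $d=1$;
\item $\sfL=K\cap\{p<0\}$ and $\sfR=K\cap\{p\ge 0\}$, if $d=2$;
\item $K$ itself, if $d\ge 3$.
\end{itemize}
\end{sett}

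We view every near $G$-set $X$ as a near $\Z$-set through $t$. As $G$ is abelian,
each $g\in G$ is a near automorphism of this near $\Z$-set. So
\emph{$g\mapsto g_+$ and $g\mapsto g_-$ are genuine actions of $G$ on $X^+$ and
$X^-$}. In both of them, $t$ acts as the shift.

\begin{defn}
The near $G$-set $X$ is \emph{admissible} if it is aperiodic and both $G$-sets
$X^\pm$ are free with finitely many orbits.
\end{defn}

This is a near isomorphism invariant, and $Y\sqcup Z$ is admissible if and only
if $Y$ and $Z$ are.

\begin{lem}\label{l_adm}
Every 1-ended $\star$-faithful near $G$-set is admissible.
\end{lem}
\begin{proof}
Let $c(x)$ be the length of the cycle through $x$, or $\infty$ if there is none.
This is an almost invariant function, because each of $g$ and $-g$ maps almost
all cycles bijectively onto cycles. By Lemma \ref{l_inv}(\ref{i_1e}), it takes a
single value almost everywhere. If this value were an integer $n$, then $nt$
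would near act trivially. So $X$ is aperiodic.

If $g$ fixes an element of $X^\pm$, then it has infinitely many fixed points in
$X$. These form a commensurated subset, since $G$ is abelian, and this subset is
therefore cofinite. So $g=0$, and both actions are free.

Let $S$ be a finite symmetric generating subset of $G$. By \eqref{eq_most},
almost all $G$-orbits in $X^\pm$ consist of chains $\xi$ such that
$a_\pm\xi=a\circ\xi$ for all $a\in S$. The chains in such an orbit cover an
infinite $S$-invariant subset of $X$, and distinct orbits cover disjoint subsets.
Since $X$ is 1-ended, there is at most one such orbit in each of $X^+$ and $X^-$.
\end{proof}

\subsection{Transition maps and reconstruction}

\begin{lem}\label{l_theta}
Let $X$ be admissible and let $e$ be an end of $K$. There is a unique isomorphism
of $G$-sets $\theta_e:X^+\to X^-$ such that, for each $\xi\in X^+$,
\begin{equation}\label{eq_theta}
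k_+\xi=k_-\theta_e\xi\quad\text{for almost all }k\in e.
\end{equation}
\end{lem}
\begin{proof}
Fix $\xi\in X^+$. By freeness, the chains $k_+\xi$, for $k\in K$, parametrize
distinct components. So whatever holds for most chains holds for $k_+\xi$, for
almost all $k$. Thus $c(k)=k_-^{-1}k_+\xi\in X^-$ is defined for almost all $k$.
For $g\in K$ and almost all $k$, we get from \eqref{eq_most} that
\[c(g+k)=k_-^{-1}(g_-^{-1}g_+)k_+\xi=c(k).\]
By Lemma \ref{l_inv}(\ref{i_1e}), there is a unique $\eta\in X^-$ such that
$k_+\xi=k_-\eta$ for almost all $k\in e$. Symmetrically, each $\eta$ is related in
this way to a unique $\xi$, so the relation is a bijection. It is preserved by
$K$ because $e$ is commensurated, and by $t$ because both $t_\pm$ are the shift.
\end{proof}

\begin{prop}\label{p_rec}
Let $X,Y$ be admissible near $G$-sets. Then $f\mapsto(f_+,f_-)$ is a bijection
from the set of near isomorphisms $X\to Y$ onto the set of pairs of isomorphisms
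of $G$-sets $\varphi_\pm:X^\pm\to Y^\pm$ such that
\begin{equation}\label{eq_comm}
\theta_e\varphi_+=\varphi_-\theta_e\quad\text{for every end }e\text{ of }K.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{l_germs}, a near isomorphism $f$ of near $\Z$-sets commutes with
$g$ if and only if $f_\pm g_\pm=g_\pm f_\pm$ for both signs. By the same lemma, it
remains to show that two isomorphisms of $G$-sets $\varphi_\pm$ agree on most
chains if and only if they satisfy \eqref{eq_comm}.

Fix $\xi\in X^+$ and an end $e$. By \eqref{eq_theta}, for almost all $k\in e$ we
have
\[\varphi_+(k_+\xi)=k_+\varphi_+\xi=k_-\theta_e\varphi_+\xi,\qquad
\varphi_-(k_+\xi)=\varphi_-(k_-\theta_e\xi)=k_-\varphi_-\theta_e\xi.\]
If $\varphi_+$ and $\varphi_-$ agree on most chains, the left-hand sides are equal
for almost all $k$, and \eqref{eq_comm} follows.

Conversely, assume \eqref{eq_comm}. The ends cover a cofinite subset of $K$, so
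$\varphi_+$ and $\varphi_-$ agree on $k_+\xi$, and on its shifts, for almost all
$k\in K$. When $\xi$ ranges over representatives of the finitely many $G$-orbits
in $X^+$, this accounts for most chains.
\end{proof}

\section{Classification}\label{s_class}

Keep Setting \ref{sett}. The sets $X^\pm$ and the maps $\theta_e$ are compatible
with disjoint unions. We use Proposition \ref{p_rec} to see that every admissible
near $G$-set is near isomorphic to a disjoint union of members of the list in
Theorem \ref{t_class}, with uniquely determined multiplicities. By Lemma
\ref{l_adm}, this applies to every 1-ended $\star$-faithful near $G$-set, and the
union then has exactly one term.

\subsection{Ranks other than two}
Suppose $d=1$. Condition \eqref{eq_comm} is empty, so an admissible $X$ is
classified by the numbers of orbits in $X^+$ and in $X^-$. These are $(1,0)$ for
$q^{-1}(\N)$ and $(0,1)$ for $q^{-1}(-\N)$. This proves Theorem \ref{t_class}(1).

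Suppose $d\ge 3$. There is a single end, so \eqref{eq_comm} merely defines
$\varphi_-$ in terms of $\varphi_+$. An admissible $X$ is thus classified by the
number of orbits in $X^+$, which is $1$ for $X=G$. Moreover, a near isomorphism
$X\to G$ extends to a bijection $X\sqcup E\to G\sqcup E'$ for some finite sets
$E,E'$. Pulling back the action, taken to be trivial on $E'$, shows that $X$ is
stably realizable. This proves Theorem \ref{t_class}(3).

\subsection{Rank two: the monodromy}
Suppose $d=2$. For admissible $X$, define the \emph{monodromy}
\[\mu=\theta_{\sfL}^{-1}\theta_{\sfR}.\]
It is an automorphism of the $G$-set $X^+$, so $G\times\Z$ acts on $X^+$ by
$(g,n)\mapsto g_+\mu^n$. In \eqref{eq_comm}, the equation for $\sfL$ defines
$\varphi_-$, and the equation for $\sfR$ then says that $\varphi_+$ commutes with
$\mu$. So Proposition \ref{p_rec} becomes:

\begin{cor}\label{c_mono}
For $d=2$ and admissible $X,Y$, the near isomorphisms $X\to Y$ correspond
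bijectively to the isomorphisms of $(G\times\Z)$-sets $X^+\to Y^+$.\qed
\end{cor}

For $m\ge 1$ and $s\in G$, write $A_{m,s}=(G\times\Z)/\langle(-s,m)\rangle$.

\begin{lem}\label{l_model}
The near $G$-set $X_{m,s}$ is admissible, and the $(G\times\Z)$-set $X_{m,s}^+$ is
isomorphic to $A_{m,s}$.
\end{lem}
\begin{proof}
Let $T$ be the translation by $t$ inside the pieces, and given by the rule of
Example \ref{e_model} at almost all other points. Each $U_j$ is a union of upward
vertical half-lines and each $D_j$ of downward ones, so there is no cycle. For
$0\le j\le m$, let $\xi_j$ be the chain given by $n\mapsto nt\in U_j$ near
$+\infty$. For $0\le j<m$, let $\eta_j$ be the chain given by
$n\mapsto nt\in D_j$ near $-\infty$. Then $g_+\xi_j$ and $g_-\eta_j$ are given in
the same way by $n\mapsto g+nt$. So $X_{m,s}^+$ and $X_{m,s}^-$ are free $G$-sets,
with orbit representatives $\xi_0,\dots,\xi_{m-1}$ and $\eta_0,\dots,\eta_{m-1}$.
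The identification of $U_0$ with $U_m$ gives $\xi_0=s_+\xi_m$.

By construction, $k_+\xi_j=k_-\eta_j$ for $k\in K$ far to the left, and
$k_+\xi_{j+1}=k_-\eta_j$ for $k\in K$ far to the right. In other words,
$\theta_{\sfL}\xi_j=\eta_j=\theta_{\sfR}\xi_{j+1}$, whence $\mu\xi_{j+1}=\xi_j$.
So $\mu$ permutes the $m$ orbits of $G$ cyclically, and $\mu^m\xi_m=s_+\xi_m$. The
action of $G\times\Z$ is therefore transitive, with stabilizer generated by
$(-s,m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_class}(2)]
Let $X$ be admissible. A point stabilizer of the $(G\times\Z)$-set $X^+$ meets $G$
trivially, as $G$ acts freely. It is nontrivial, as $G$ has finitely many orbits.
So it is generated by a unique element $(-s,m)$ with $m\ge 1$. Hence $X^+$ is a
finite disjoint union of copies of various $A_{m,s}$, with unique multiplicities.
By Corollary \ref{c_mono} and Lemma \ref{l_model}, $X$ is near isomorphic to the
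corresponding union of copies of the $X_{m,s}$, and to no other.

Each $X_{m,s}$ is $\star$-faithful, since $G$ acts freely on $X_{m,s}^+$. To see
that it is 1-ended, suppose that $X_{m,s}=Y\sqcup Z$, with $Y$ and $Z$ infinite
and commensurated. Both are admissible, so both have an infinite component. As
$\theta_{\sfL}$ is bijective, $Y^+$ and $Z^+$ are nonempty. This contradicts the
transitivity of $G\times\Z$ on $X_{m,s}^+$.

Finally, suppose that $X_{m,s}$ is a commensurated subset of a $G$-set. By Lemma
\ref{l_inv}(\ref{i_1e}), almost all of its points belong to a single orbit
$\Omega\simeq G/H$. The subgroup $H$ acts trivially on $\Omega$, so $H=0$ by
$\star$-faithfulness. Since $G$ is 1-ended, $X_{m,s}$ and $\Omega$ differ by a
finite set. So $X_{m,s}$ is near isomorphic to $G=X_{1,0}$, and $(m,s)=(1,0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_restr}]
Restricting from $G$ to $\Z^2$ does not change $t$ or the chains, and preserves
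admissibility. By \eqref{eq_theta}, it does not change $\mu$ either. The orbits of
$\Z^2\times\Z$ on $A_{m,s}$ are indexed by $F/\langle w\rangle$, and each has
stabilizer
\[(\Z^2\times\Z)\cap\langle(-s,m)\rangle=\langle(-rv,rm)\rangle.\]
The decomposition and its uniqueness now follow from Corollary \ref{c_mono} and
Lemma \ref{l_model}, applied to $\Z^2$. Lastly, $(rm,rv)=(1,0)$ holds exactly when
$m=1$ and $s=0$.
\end{proof}

\begin{rem}
An abelian group acting on itself is its own centralizer. So Corollary
\ref{c_mono} also shows that the group of near automorphisms of $X_{m,s}$ is
$A_{m,s}$. For $F=0$, this is obtained in \cite[\S9.H]{Co} by a direct
construction.
\end{rem}

\begin{rem}\label{r_quad}
The complete invariant used in \cite[\S9.H]{Co} for $\Z^2\times F$ is a quadruple
$(m',s',H,u)$. Here $(m',s')$ is as in Corollary \ref{c_restr}, $H$ is the subgroup
of $F$ commensurating a given copy of $X_{m',s'}$, and the injective homomorphism
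$u:H\to A_{m',s'}$ is its near action on that copy. For $X_{m,(v,w)}$, the above
computation gives $H=\langle w\rangle$, and $u(w)$ is the class of $(-v,m)$.

Conversely, start from any $m'\ge 1$ and $s'\in\Z^2$, any subgroup $H\le F$, of
order $r$ say, and any injective homomorphism
$u:H\to A_{m',s'}=\Z^3/\langle(-s',m')\rangle$. The vector $(-v,m)=(-s',m')/r$ is
then integral, and its class generates $u(H)$. Its preimage determines $w$. So our
pairs $(m,s)$ are in bijection with all such quadruples, and the quadruple is
indeed a complete invariant.

The list in \cite[\S9.H]{Co} requires in addition that $u$ extend to $F$. This
condition should be dropped. For example, take $F=\Z/4\Z$, $m=1$, $v=0$ and $w=2$.
Then $H=2F$ and $A_{2,0}=\Z^2\times\Z/2\Z$, so $u$ does not extend to $F$.
\end{rem}

\begin{thebibliography}{ACM}

\bibitem[ACM]{ACM} J.~Alperin, J.~Covington, D.~Macpherson. Automorphisms of
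quotients of symmetric groups. In: Ordered groups and infinite permutation
groups (W.~C.~Holland, ed.), Kluwer, 1996, 231--247.

\bibitem[Bo]{Bo} C.~Boissy. Connected components of the strata of the moduli
space of meromorphic differentials. Comment. Math. Helv. 90 (2015), 255--286.
arXiv:1211.4951.

\bibitem[Co1]{Co} Y.~Cornulier. Near actions. arXiv:1901.05065, version of
January 2019.

\bibitem[Co2]{Co2} Y.~Cornulier. Realizations of groups of piecewise continuous
transformations of the circle. arXiv:1902.06991.

\bibitem[ES]{ES} J.-H.~Eschenburg, V.~Schroeder. Riemannian manifolds with flat
ends. Math. Z. 196 (1987), 573--589.

\bibitem[Wa]{Wa} J.~Wagoner. Delooping classifying spaces in algebraic K-theory.
Topology 11 (1972), 349--370.

\end{thebibliography}
\end{document}
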